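\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The Polaron measure in strong coupling]{A short proof that the Polaron measure converges to the Pekar process in strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
The Polaron measure $\widehat\P_{\eps,T}$ describes three-dimensional Brownian increments on $[-T,T]$ under a Coulomb self-attraction with memory $1/\eps$. Mukherjee and Varadhan proved that $\lim_{\eps\to0}\lim_{T\to\infty}\widehat\P_{\eps,T}$ is the law of the increments of the stationary Pekar process. We give a short proof. By completing a square, we bound the self-attraction by a slowly varying potential that depends only on the past. By reflecting in time, we turn the resulting bound on partition functions into a bound on local observables. The proof uses neither large deviation theory nor a compactification, and it does not assume the Donsker--Varadhan asymptotics of the free energy. It gives convergence in total variation on bounded time intervals, whenever $\eps\to0$ and $\eps T\to\infty$.}
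\end{quote}

\section{Introduction and motivation}

The Fr\"ohlich polaron is an electron that polarizes the crystal through which it moves. In Feynman's path integral the polarization field can be integrated out, and what remains is a self-attracting Brownian path. After Brownian rescaling, its law is the \emph{Polaron measure}
\begin{equation}\label{polaron}
\d\widehat\P_{\eps,T}=\frac1{Z_{\eps,T}}\exp\bigg\{\frac12\int_{-T}^T\int_{-T}^T\frac{\eps\e^{-\eps|t-s|}}{|\omega(t)-\omega(s)|}\,\d s\,\d t\bigg\}\,\d\P .
\end{equation}
Here $\P$ is the law of the increments of Brownian motion in $\R^3$, and $\eps=\alpha^{-2}$ with $\alpha$ the coupling constant. Strong coupling therefore means $\eps\to0$.

Donsker and Varadhan \cite{DV83} confirmed Pekar's prediction for the free energy in this regime:
\begin{equation}\label{pekar}
\lim_{\eps\to0}\lim_{T\to\infty}\frac{\log Z_{\eps,T}}{2T}=g_0:=\sup_{\substack{\phi\in H^1(\R^3)\\ \|\phi\|_2=1}}\bigg\{\iint\frac{\phi^2(x)\phi^2(y)}{|x-y|}\,\d x\,\d y-\frac12\|\nabla\phi\|_2^2\bigg\}.
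\end{equation}
Lieb and Thomas \cite{LT97} later gave an operator proof. By a theorem of Lieb \cite{L77}, the positive maximizer $\psi$ is unique up to translation. Spohn \cite{Sp87} argued that the path itself should resemble the stationary diffusion with generator $\frac12\Delta+(\nabla\psi/\psi)\cdot\nabla$, the \emph{Pekar process}. For the mean-field version of \eqref{polaron}, the corresponding statement was proved by Bolthausen, K\"onig and Mukherjee \cite{BKM17}.

The infinite volume limit $\widehat\P_\eps=\lim_{T\to\infty}\widehat\P_{\eps,T}$ was constructed in \cite{MV20a,BP22}. Its convergence as $\eps\to0$ to the increments of the Pekar process is the main theorem of Mukherjee and Varadhan in \cite{MV18}, and their published proof is in \cite{MV20b}. They use a large deviation principle for the empirical process to show that $\widehat\P_\eps$ solves a variational problem over processes with stationary increments. They then identify the limits of the solutions. This takes a criterion for such a process to come from a stationary one, formula \eqref{pekar}, and, in \cite{MV20b}, a compactification of a space of orbits of measures on path space.

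The proof given here stays in finite volume and has three steps.
\begin{enumerate}
\item Let $\mu_t$ be the exponentially weighted occupation measure of the path \emph{before} time $t$. The self-attraction is bounded, path by path, by the energy of the path in the Coulomb field of $\mu_t$. This field is adapted and varies slowly, so we can freeze it on long blocks of time. The Markov property then bounds the partition function by the norm of a Feynman--Kac operator with a \emph{static} potential.
\item The same bound holds when a bounded observable is repeated periodically along the path. If the observable has mean zero under the Pekar process, it does not increase the bound to first order.
\item The Cauchy--Schwarz inequality for time reflections bounds the effect of one observable by the effect of its periodic repetition.
\end{enumerate}

Several ingredients are borrowed. The comparison with occupation measures over blocks of time goes back to \cite{DV83}. The square that we complete is the one relating the Pekar functional to its electron--field form, as in \cite{LT97}. Perturbing an energy bound to read off expectations is a standard device, which Lieb and Seiringer \cite{LS20} applied to the ground state of the polaron. Step (3) is the multiple reflection argument behind the chessboard estimates of \cite{FILS78}. Lemma \ref{compact} is a known result of Lions \cite{Li84}, which we reprove by a splitting in the manner of \cite{BL83}. To our knowledge, step (1) and its combination with reflections are new for this problem.

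\section{Main results: Convergence to the Pekar process in total variation}

\subsection{Notation}
We write $\P_x$ for Wiener measure started at $x\in\R^3$ and $\E_x$ for its expectation. The $\sigma$-algebra generated by the increments in $[a,b]$ is $\Fcal_{[a,b]}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to real $L^2(\R^3)$, and densities are identified with measures.

Let $V(x)=1/|x|$, $D(\mu,\nu)=\iint V(x-y)\,\mu(\d x)\nu(\d y)$ and $D(\mu)=D(\mu,\mu)$. By scaling and rotation invariance, $V=h*h$ with $h(x)=c|x|^{-2}$ for a suitable $c>0$. Hence
\begin{equation}\label{posdef}
D(\mu,\nu)=\langle h*\mu,h*\nu\rangle ,
\end{equation}
so $D$ is a nonnegative quadratic form on differences of measures of finite energy. The Pekar functional is $\Ecal(\phi)=D(\phi^2)-\frac12\|\nabla\phi\|^2$. We fix a positive maximizer $\psi$ in \eqref{pekar} and put $D_0=D(\psi^2)$. The law of the increments of the stationary Pekar process is denoted by $\widehat\Q$.

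An \emph{observable of length $\ell$} is a bounded Borel function $F$ on $C([0,\ell],\R^3)$ that depends only on the increments. Its reflection is $F^*(\omega)=F(\omega(\ell-\cdot))$. If $F'$ has length $\ell'$, the concatenation
$$(F\oplus F')(\omega)=F(\omega)+F'(\omega(\ell+\cdot))$$
has length $\ell+\ell'$, and $(F\oplus F')^*=F'^*\oplus F^*$. We write $F^{\oplus n}$ for the concatenation of $n$ copies of $F$, and $0_\ell$ for the zero observable of length $\ell$. By a time shift, bounded $\Fcal_{[-a,a]}$-measurable functions are identified with observables of length $2a$.

Let $\Mcal$ be the set of sub-probability measures $\mu$ on $\R^3$ with $D(\mu)<\infty$. For $\mu\in\Mcal$ set
$$U_\mu=2V*\mu-D(\mu)-g_0,\qquad H_\mu=-\tfrac12\Delta-U_\mu .$$
For an observable $G$ of length $\ell$, define
$$
K_{\mu,G}v(x)=\E_x\Big[\e^{\int_0^\ell U_\mu(\omega(t))\,\d t+G(\omega)}\,v(\omega(\ell))\Big],\qquad
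\Lambda(G)=\sup_{\mu\in\Mcal}\log\|K_{\mu,G}\|_{L^2\to L^2}.
$$
None of these objects depends on $\eps$.

\subsection{Main results}

\begin{theorem}[Convergence of the Polaron measure in strong coupling]\label{main}
For every $a>0$,
\begin{equation}\label{tv}
\sup_{A\in\Fcal_{[-a,a]}}\big|\widehat\P_{\eps,T}(A)-\widehat\Q(A)\big|\longrightarrow0\qquad\text{as }\eps\to0\text{ and }\eps T\to\infty .
\end{equation}
In particular,
$$\lim_{\eps\to0}\lim_{T\to\infty}\widehat\P_{\eps,T}=\widehat\Q$$
in total variation on every bounded interval, and hence weakly.
\end{theorem}

We deduce this from the following comparison with static potentials.

\begin{theorem}\label{compare}
For every $a>0$ there is a function $\delta$ on $(0,1]$, with $\delta(\eps)\to0$ as $\eps\to0$, such that for all $\eps\in(0,1]$, all $T>a$ and all $\Fcal_{[-a,a]}$-measurable $F$ with $|F|\le\frac12$,
$$
\log\E^{\widehat\P_{\eps,T}}\big[\e^F\big]\le\frac12\Lambda(F^*\oplus F)+\delta(\eps)+\frac{2aD_0}{\eps T}.
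$$
\end{theorem}

\begin{remark}
Formula \eqref{pekar} is a by-product of the proof: combine Lemma \ref{lower} with Lemma \ref{upper} for $G=0$.
\end{remark}

\begin{remark}
We use that $V$ is positive definite. The argument therefore does not cover the extension in \cite{MV20b} to continuous potentials without this property. The variational formula for fixed $\eps$ in \cite{MV18} is neither needed nor reproved.
\end{remark}

Section \ref{review} lists the results that we quote. Section \ref{static} treats static potentials, and Section \ref{proofs} contains the proofs of the two theorems.

\subsection{Review: The Pekar process and the infinite volume limit}\label{review}
Apart from textbook facts, we use the following three results.
\begin{itemize}
\item[(A)] \emph{Uniqueness} \cite{L77}. The supremum $g_0$ is attained at a smooth, strictly positive $\psi$, and every nonnegative maximizer is a translate of $\psi$.
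\item[(B)] \emph{Feynman--Kac formula} \cite[Theorem X.68]{RS75}. If $U\in L^2(\R^3)+L^\infty(\R^3)$ is real, then $H=-\frac12\Delta-U$ is self-adjoint on $H^2(\R^3)$, and $\e^{-tH}v(x)=\E_x[\e^{\int_0^tU(\omega(s))\d s}v(\omega(t))]$ for $v\in L^2$. This applies to every $U_\mu$, since $V\in L^2+L^\infty$.
\item[(C)] \emph{Infinite volume limit} \cite[Section 2]{BP22}, extending \cite{MV20a}. For every $\eps>0$, the measures $\widehat\P_{\eps,T}$ converge as $T\to\infty$, in total variation on bounded intervals, to a measure $\widehat\P_\eps$.
\end{itemize}
Result (C) serves only to give meaning to the inner limit in Theorem \ref{main}. It plays no part in the proof of \eqref{tv}.

Hardy's inequality $\|V(\cdot-y)\phi\|\le2\|\nabla\phi\|$ gives
\begin{equation}\label{hardy}
\|V*\phi^2\|_\infty\le2\|\phi\|\,\|\nabla\phi\| .
\end{equation}
Thus $g_0<\infty$, and dilating a trial function shows $g_0>0$. For $\mu\in\Mcal$ and $\phi\in H^1$ with $\|\phi\|=1$, completing the square gives
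\begin{equation}\label{square}
\langle\phi,H_\mu\phi\rangle=\big[g_0-\Ecal(\phi)\big]+D(\mu-\phi^2).
\end{equation}
Both terms on the right are nonnegative, so $H_\mu\ge0$. Both vanish for $\phi=\psi$ and $\mu=\psi^2$, so $H_{\psi^2}\psi=0$. Since $K_{\mu,0_\ell}=\e^{-\ell H_\mu}$, it follows that $\Lambda(0_\ell)=0$ and $|\Lambda(G)|\le\|G\|_\infty$.

For $u,v\ge0$ in $L^2$, define a measure on $C([0,\ell],\R^3)$ by
$$
R_{u,\mu,v}(\d\omega)=u(\omega(0))\,\e^{\int_0^\ell U_\mu(\omega(t))\,\d t}\,v(\omega(\ell))\int_{\R^3}\d x\,\P_x(\d\omega).
$$
Its total mass is $\langle u,\e^{-\ell H_\mu}v\rangle\le\|u\|\|v\|$, and $\int\e^G\,\d R_{u,\mu,v}=\langle u,K_{\mu,G}v\rangle$.

By It\^o's formula and $H_{\psi^2}\psi=0$, the Girsanov density for the drift $\nabla\psi/\psi$ equals
$$\frac{\psi(\omega(\ell))}{\psi(\omega(0))}\,\e^{\int_0^\ell U_{\psi^2}(\omega(t))\,\d t},$$
and it has mean one by (B). So the law of the stationary Pekar process on $[0,\ell]$ is
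\begin{equation}\label{Q}
\Q_\ell=R_{\psi,\psi^2,\psi}.
\end{equation}
This law is invariant under time reversal, and its one-time marginals are $\psi^2$.

\section{Some results for Brownian motion in a static Coulomb field}\label{static}

The first lemma is standard, and it controls the Coulomb singularity throughout.

\begin{lemma}\label{moments}
For all $\beta,t>0$, $x\in\R^3$ and sub-probability measures $\mu$,
$$
\E_x\Big[\e^{\beta\int_0^t(V*\mu)(\omega(s))\,\d s}\Big]\le3\e^{4\beta^2t},\qquad
\E_x\Big[\e^{\beta\iint_{0<r<s<t}V(\omega(s)-\omega(r))\,\d r\,\d s}\Big]\le3\e^{4\beta^2t^3}.
$$
\end{lemma}
\begin{proof}
For the first bound, Jensen's inequality and translation invariance let us take $\mu=\delta_0$. The Bessel equation $|\omega(t)|=|x|+W_t+\int_0^tV(\omega(s))\,\d s$, with $W$ a real Brownian motion, gives
$$\int_0^tV(\omega(s))\,\d s\le|\omega(t)-x|-W_t .$$
Now apply the Cauchy--Schwarz inequality, using $\E_x\e^{2\beta|\omega(t)-x|}\le8\e^{6\beta^2t}$ and $\E_x\e^{-2\beta W_t}=\e^{2\beta^2t}$. The second bound follows from the first, with $\beta t$ in place of $\beta$, by Jensen's inequality for the average over $r\in[0,t]$.
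\end{proof}

\begin{lemma}\label{long}
For every $\ell>0$ there is $C=C(\ell)\ge1$ such that, for all $n\ge1$, $x\in\R^3$, $\mu\in\Mcal$ and observables $G$ of length $\ell$ with $|G|\le1$,
$$
\E_x\big[\e^{X_\mu}\big]\le Cn^3\e^{n\Lambda(G)},\qquad\text{where }X_\mu=\int_0^{n\ell}U_\mu(\omega(t))\,\d t+G^{\oplus n}.
$$
\end{lemma}
\begin{proof}
Constants in this proof depend only on $\ell$. Put $K=K_{\mu,G}$. Since $U_\mu\le2V*\mu$, Lemma \ref{moments} gives $\E_x\e^{2X_\mu}\le\e^{Cn}$. The case $n=1$, the Cauchy--Schwarz inequality and the boundedness of the heat kernel show that $Kv(x)\le C\|v\|$ for all $x$ and all $v\ge0$.

Let $B$ be the ball of radius $n^2$ around $x$. By the Markov property and $\Lambda(G)\ge-1$,
$$
\E_x\big[\e^{X_\mu};\,\omega(n\ell)\in B\big]=K^n\mathbf 1_B(x)\le C\|K^{n-1}\mathbf 1_B\|\le Cn^3\e^{n\Lambda(G)}.
$$
By the Cauchy--Schwarz inequality and the Gaussian tail bound,
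$$
\E_x\big[\e^{X_\mu};\,\omega(n\ell)\notin B\big]\le\e^{Cn}\big(6\e^{-n^3/(6\ell)}\big)^{1/2}\le C\e^{-n}\le C\e^{n\Lambda(G)}.\qedhere
$$
\end{proof}

Next we show that the norm of $\e^{-\ell H_\mu}$ can be close to one only near the Pekar process.

\begin{lemma}\label{compact}
Let $\phi_n\in H^1$ satisfy $\phi_n\ge0$, $\|\phi_n\|=1$ and $\Ecal(\phi_n)\to g_0$. Then, along a subsequence and after translations, $\|\phi_n-\psi\|\to0$ and $D(\phi_n^2-\psi^2)\to0$.
\end{lemma}
\begin{proof}
By \eqref{hardy}, the sequence is bounded in $H^1$. For large $n$ we have $D(\phi_n^2)>g_0/2$, so after a translation $(V*\phi_n^2)(0)>g_0/2$. Pass to a subsequence that converges to some $\phi\ge0$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Put $r_n=\phi_n-\phi$ and $m=\|\phi\|^2$. For $y\in\R^3$ and $\rho>0$, Hardy's inequality gives
$$
(V*r_n^2)(y)\le2\|r_n\|_{L^2(B_\rho(y))}\|\nabla r_n\|+\|r_n\|^2/\rho .
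$$
So $V*r_n^2\to0$ pointwise, and boundedly by \eqref{hardy}. Taking $y=0$ shows $m>0$. Dominated convergence gives $D(\phi^2,r_n^2)\to0$.

Since $r_n\to0$ in $L^2_{\rm loc}$, we also have $\|\phi r_n\|_1\to0$. By \eqref{hardy},
$$D(\phi_n^2)-D(\phi^2+r_n^2)=D\big(2\phi r_n,\ \phi_n^2+\phi^2+r_n^2\big)\to0 .$$
Together with weak convergence, this yields $\Ecal(\phi_n)=\Ecal(\phi)+\Ecal(r_n)+o(1)$ and $\|r_n\|^2\to1-m$.

The scaling $\chi\mapsto\lambda^2\chi(\lambda\,\cdot)$ multiplies $\|\chi\|^2$ by $\lambda$ and $\Ecal(\chi)$ by $\lambda^3$. Hence $\Ecal(\chi)\le g_0\|\chi\|^6$ for all $\chi\in H^1$, and
$$g_0\le\Ecal(\phi)+g_0(1-m)^3\le g_0\big(m^3+(1-m)^3\big).$$
This forces $m=1$ and $\Ecal(\phi)=g_0$. By (A), after one more translation, $\phi_n\to\psi$ in $L^2$. Finally,
$$D(\phi_n^2-\psi^2)\le\|\phi_n^2-\psi^2\|_1\,\|V*(\phi_n^2+\psi^2)\|_\infty\to0.\qedhere$$
\end{proof}

\begin{lemma}\label{stable}
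Fix $\ell>0$. Let $\mu_n\in\Mcal$, and let $u_n,v_n\ge0$ be unit vectors in $L^2$ with $\langle u_n,\e^{-\ell H_{\mu_n}}v_n\rangle\to1$. Then, along a subsequence and after translating $u_n,\mu_n,v_n$ by a common vector, $R_{u_n,\mu_n,v_n}\to\Q_\ell$ in total variation.
\end{lemma}
\begin{proof}
Put $w_n=\e^{-\ell H_{\mu_n}}v_n\ge0$. As $\|w_n\|\le1$ and $\langle u_n,w_n\rangle\to1$, we have $\|w_n\|\to1$ and $\|u_n-w_n\|\to0$. For $y\ge0$, both $(1-\e^{-y})^2$ and $2y\e^{-2y}$ are at most $1-\e^{-2y}$. By the spectral theorem, both $\|v_n-w_n\|^2$ and $2\ell\langle w_n,H_{\mu_n}w_n\rangle$ are therefore at most $1-\|w_n\|^2$, which tends to $0$.

Applying \eqref{square} to $\phi_n=w_n/\|w_n\|$ gives $\Ecal(\phi_n)\to g_0$ and $D(\mu_n-\phi_n^2)\to0$. By Lemma \ref{compact} and \eqref{posdef}, we may thus assume
$$u_n\to\psi,\quad v_n\to\psi\quad\text{in }L^2,\qquad D(\mu_n-\psi^2)\to0 .$$
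Since $\e^{-\ell H_{\mu_n}}$ is a contraction,
$$\|R_{u_n,\mu_n,v_n}-R_{\psi,\mu_n,\psi}\|_{\rm TV}\le\|u_n-\psi\|+\|v_n-\psi\|\to0 .$$

The measure $R_{\psi,\mu_n,\psi}$ has density $\e^{\Gamma_n}$ with respect to $\Q_\ell$, where $\Gamma_n=\int_0^\ell(U_{\mu_n}-U_{\psi^2})(\omega(t))\,\d t$. Its mass is at most one, so $\E^{\Q_\ell}\e^{\Gamma_n}\le1$. By \eqref{square}, $\E^{\Q_\ell}\Gamma_n=-\ell D(\mu_n-\psi^2)$. Hence
$$
\E^{\Q_\ell}\big(\e^{\Gamma_n/2}-1\big)^2\le2-2\,\E^{\Q_\ell}\e^{\Gamma_n/2}\le-\E^{\Q_\ell}\Gamma_n=\ell D(\mu_n-\psi^2).
$$
The Cauchy--Schwarz inequality now gives $\E^{\Q_\ell}|\e^{\Gamma_n}-1|\le2\big(\ell D(\mu_n-\psi^2)\big)^{1/2}\to0$.
\end{proof}

\begin{cor}\label{first}
Let $\gamma_\ell(\eta)$ be the supremum of $\Lambda(\eta G)$ over all observables $G$ of length $\ell$ with $|G|\le1$ and $\E^{\widehat\Q}G=0$. Then $\gamma_\ell(\eta)/\eta\to0$ as $\eta\downarrow0$.
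\end{cor}
\begin{proof}
Taking $G=0_\ell$ shows $\gamma_\ell\ge0$. Recall that the operators $K_{\mu,G}$ preserve positivity. So if the claim fails, there are $c>0$, $\eta_n\downarrow0$, observables $G_n$ as in the statement, $\mu_n\in\Mcal$ and unit vectors $u_n,v_n\ge0$ such that
$$1+c\eta_n\le\int\e^{\eta_nG_n}\,\d R_n,\qquad R_n=R_{u_n,\mu_n,v_n}.$$
The mass of $R_n$ then lies in $[\e^{-\eta_n},1]$, so Lemma \ref{stable} applies. Translations do not change $G_n$. Hence $\int G_n\,\d R_n\to0$ along a subsequence. But $\e^y\le1+y+y^2$ for $|y|\le1$, which gives $c\le\int G_n\,\d R_n+\eta_n$ for large $n$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{compare} and Theorem \ref{main}}\label{proofs}

\subsection{Proof of Theorem \ref{compare}}
Fix $\eps\in(0,1]$. For an observable $F$ of length $t$, let
$$
\Acal_t(\omega)=\frac12\int_0^t\int_0^t\eps\e^{-\eps|s-r|}V(\omega(s)-\omega(r))\,\d r\,\d s,\qquad Z(F)=\E_0\big[\e^{\Acal_t+F}\big],\qquad Z_t=Z(0_t).
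$$
These expectations are finite by Lemma \ref{moments}, and $Z_{\eps,T}=Z_{2T}$. Define the weighted occupation measure of the past,
$$\mu_s=\int_0^s\eps\e^{-\eps(s-r)}\,\delta_{\omega(r)}\,\d r .$$
By Lemma \ref{moments}, almost surely $\mu_s\in\Mcal$ for all $s$. The key observation is that
\begin{equation}\label{key}
\int_0^tD(\mu_s)\,\d s\ \le\ \Acal_t\ =\ \int_0^t(V*\mu_s)(\omega(s))\,\d s .
\end{equation}
The equality is the definition of $\Acal_t$. The inequality follows from Tonelli's theorem and
$$\int_{r\vee r'}^\infty\eps\e^{-\eps(s-r)}\,\eps\e^{-\eps(s-r')}\,\d s=\frac\eps2\e^{-\eps|r-r'|}.$$
Writing $\Acal_t=2\Acal_t-\Acal_t$ and using both halves of \eqref{key}, we obtain the pathwise bound
\begin{equation}\label{pathwise}
\Acal_t-g_0t\le\int_0^tU_{\mu_s}(\omega(s))\,\d s .
\end{equation}
We use \eqref{key} for a lower bound on partition functions, and \eqref{pathwise} for an upper bound.

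\begin{lemma}\label{lower}
For all $t>0$, $\log Z_t\ge g_0t-2D_0/\eps$.
\end{lemma}
\begin{proof}
We have $\int\psi(x)\psi(x+y)\,\d x\le1$ for every $y$, and $\Acal_t$ depends only on increments. So by \eqref{Q},
$$
Z_t\ge\int\psi(x)\,\E_x\big[\e^{\Acal_t}\psi(\omega(t))\big]\,\d x=\E^{\Q_t}\Big[\e^{\Acal_t-\int_0^tU_{\psi^2}(\omega(s))\,\d s}\Big].
$$
Under $\Q_t$ the mean of $\mu_s$ is $(1-\e^{-\eps s})\psi^2$. By \eqref{key} and the convexity of $D$,
$$\E^{\Q_t}\Acal_t\ge D_0\int_0^t(1-\e^{-\eps s})^2\,\d s\ge D_0(t-2/\eps).$$
Since $\int U_{\psi^2}\psi^2=D_0-g_0$, Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{upper}
For every $\ell>0$ there is a function $\delta_\ell$, with $\delta_\ell(\eps)\to0$ as $\eps\to0$, such that for all $\eps\in(0,1]$, $S\ge0$ and observables $G$ of length $\ell$ with $|G|\le1$,
$$
\limsup_{N\to\infty}\frac1N\log Z\big(0_S\oplus G^{\oplus N}\oplus0_S\big)\le\ell g_0+\Lambda(G)+\delta_\ell(\eps).
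$$
\end{lemma}
\begin{proof}
Fix $n\ge1$, and put $L=n\ell$ and $q=\e^{-\eps L}$. For $b\le s\le b+L$, the inequality $1-q\le\eps L$ gives
$$
q\mu_b\ \le\ \mu_s\ \le\ q\mu_b+\eps L\mu_b+\eps\int_b^s\delta_{\omega(r)}\,\d r .
$$
Since $V\ge0$, the left inequality bounds $D(\mu_s)$ from below, and the right one bounds $V*\mu_s$ from above. Thus
$$
U_{\mu_s}(\omega(s))\le U_{q\mu_b}(\omega(s))+2\eps L\,(V*\mu_b)(\omega(s))+2\eps\int_b^sV(\omega(s)-\omega(r))\,\d r .
$$
Let $X_\mu$ be as in Lemma \ref{long}, and set
$$
Y_\mu=2L\int_0^L(V*\mu)(\omega(s))\,\d s+2\iint_{0<r<s<L}V(\omega(s)-\omega(r))\,\d r\,\d s .
$$
Applying the previous estimate on each block $[jL,(j+1)L]$ in \eqref{pathwise}, we get
$$
\Acal_{kL}-g_0kL+G^{\oplus kn}\le\sum_{j=0}^{k-1}\big(X_{q\mu_{jL}}+\eps Y_{\mu_{jL}}\big)\big(\omega(jL+\cdot)\big).
$$
The measure $\mu_{jL}$ is determined by the path up to time $jL$. We can therefore integrate out the blocks one at a time by the Markov property, starting with the last. This gives
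$$
Z(G^{\oplus kn})\le\e^{g_0kL}M^k,\qquad M=\sup_{x\in\R^3,\ \mu\in\Mcal}\E_x\big[\e^{X_{q\mu}+\eps Y_\mu}\big].
$$

By Lemma \ref{moments} and the Cauchy--Schwarz inequality, $\E_x\e^{X_{q\mu}+Y_\mu}\le C_n$, where $C_n<\infty$ depends only on $n$ and $\ell$. Convexity gives $\e^{\eps y}\le1+\eps\e^y$. With Lemma \ref{long} and $\Lambda(G)\ge-1$, we conclude that
$$M\le\big(Cn^3+\eps\e^nC_n\big)\,\e^{n\Lambda(G)}.$$

Given $N$, let $kn$ be the smallest multiple of $n$ that is at least $N+2\lceil S/\ell\rceil$. Enlarging the time interval increases the interaction, and each added copy of $G$ is at least $-1$. So
$$Z(0_S\oplus G^{\oplus N}\oplus0_S)\le\e^{kn-N}Z(G^{\oplus kn}),$$
and $kn-N$ stays bounded as $N\to\infty$. As $n$ was arbitrary, the lemma holds with
$$
\delta_\ell(\eps)=\inf_{n\ge1}\frac1n\log\big(Cn^3+\eps\e^nC_n\big).
$$
This is nonnegative and tends to $0$, as one sees by letting first $\eps\to0$ and then $n\to\infty$.
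\end{proof}

\begin{lemma}[Reflection positivity]\label{rp}
For any two observables $F$ and $F'$,
$$Z(F\oplus F')^2\le Z(F\oplus F^*)\,Z(F'^*\oplus F').$$
\end{lemma}
\begin{proof}
Let $F$ and $F'$ have lengths $s$ and $t$. The paths $\omega^\pm(r)=\omega(s\pm r)-\omega(s)$ are independent Brownian motions from $0$, and $(F\oplus F')(\omega)=F^*(\omega^-)+F'(\omega^+)$. Put
$$\Phi_t(\omega,z)=\sqrt\eps\int_0^t\e^{-\eps r}h(\omega(r)-z)\,\d r\ \ge0 .$$
Because $V=h*h$ and the exponential kernel factorizes across time $s$,
$$
\Acal_{s+t}(\omega)=\Acal_s(\omega^-)+\Acal_t(\omega^+)+\int_{\R^3}\Phi_s(\omega^-,z)\,\Phi_t(\omega^+,z)\,\d z .
$$
Expand the exponential of the last term. All terms are nonnegative, so Tonelli's theorem gives
$$
Z(F\oplus F')=\sum_{k\ge0}\frac1{k!}\int_{(\R^3)^k}\xi_{F^*}^{(k)}\,\xi_{F'}^{(k)}\,\d z_1\cdots\d z_k .
$$
Here, for any observable $J$ of length $r$,
$$\xi_J^{(k)}(z_1,\dots,z_k)=\E_0\Big[\e^{\Acal_r+J}\prod_{i=1}^k\Phi_r(\omega,z_i)\Big].$$
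The claim is the Cauchy--Schwarz inequality for this expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $S=T-a$ and $G=F^*\oplus F$. Then $G$ has length $4a$, $|G|\le1$ and $G^*=G$. Define
$$
p=\frac{Z(0_S\oplus F\oplus0_S)}{Z_{2S}},\qquad p_N=\frac{Z(0_S\oplus G^{\oplus N}\oplus0_S)}{Z_{2S}}.
$$
Lemma \ref{rp}, with the cut placed right after the first $0_S$, gives $p^2\le p_1$ and $p_N^2\le p_{2N}$. Hence $p^2\le p_N^{1/N}$ whenever $N$ is a power of $2$. Letting $N\to\infty$ and using Lemma \ref{upper},
\begin{equation}\label{p}
\log p\le2ag_0+\tfrac12\Lambda(G)+\tfrac12\delta_{4a}(\eps).
\end{equation}

Lemma \ref{rp} also gives $Z_{s+t}^2\le Z_{2s}Z_{2t}$. The function $t\mapsto\log Z_t$ is continuous by dominated convergence, so it is convex. It vanishes at $0$, and therefore $\log Z_{2S}\le\frac ST\log Z_{2T}$. By Lemma \ref{lower},
\begin{equation}\label{ratio}
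\log\frac{Z_{2T}}{Z_{2S}}\ge\frac aT\log Z_{2T}\ge2ag_0-\frac{2aD_0}{\eps T}.
\end{equation}
Since $\E^{\widehat\P_{\eps,T}}[\e^F]=p\,Z_{2S}/Z_{2T}$, subtracting \eqref{ratio} from \eqref{p} proves the theorem with $\delta=\frac12\delta_{4a}$.
\end{proof}

\subsection{Strong coupling limit: Proof of Theorem \ref{main}}
Let $A\in\Fcal_{[-a,a]}$, $0<\eta\le\frac12$ and $F=\pm\eta\,(\mathbf 1_A-\widehat\Q(A))$. The Pekar process is stationary and reversible, so $F^*\oplus F$ has mean zero under $\widehat\Q$. It is also bounded by $2\eta$. Hence $\Lambda(F^*\oplus F)\le\gamma_{4a}(2\eta)$.

Jensen's inequality and Theorem \ref{compare}, applied with both signs, give for $\eps\le1$ and $T>a$
$$
\sup_{A\in\Fcal_{[-a,a]}}\big|\widehat\P_{\eps,T}(A)-\widehat\Q(A)\big|\le\frac{\gamma_{4a}(2\eta)}{2\eta}+\frac1\eta\Big(\delta(\eps)+\frac{2aD_0}{\eps T}\Big).
$$
Let $\eps\to0$ and $\eps T\to\infty$, and then let $\eta\to0$. Corollary \ref{first} yields \eqref{tv}.

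If instead we let $T\to\infty$ first and use (C), the same bound holds for $\widehat\P_\eps$, without the term containing $T$. So $\widehat\P_\eps\to\widehat\Q$ in total variation on every $\Fcal_{[-a,a]}$. This implies weak convergence for the topology of locally uniform convergence of paths. \qed

\begin{thebibliography}{FILS78}

\bibitem[BP22]{BP22} V. Betz and S. Polzer, A functional central limit theorem for Polaron path measures, \emph{Comm. Pure Appl. Math.} 75 (2022); arXiv:2106.06447.

\bibitem[BKM17]{BKM17} E. Bolthausen, W. K\"onig and C. Mukherjee, Mean-field interaction of Brownian occupation measures II: A rigorous construction of the Pekar process, \emph{Comm. Pure Appl. Math.} 70 (2017); arXiv:1511.05921.

\bibitem[BL83]{BL83} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

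\bibitem[DV83]{DV83} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the polaron, \emph{Comm. Pure Appl. Math.} 36 (1983), 505--528.

\bibitem[FILS78]{FILS78} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem[L77]{L77} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Studies in Appl. Math.} 57 (1976/77), 93--105.

\bibitem[LS20]{LS20} E. H. Lieb and R. Seiringer, Divergence of the effective mass of a polaron in the strong coupling limit, \emph{J. Stat. Phys.} 180 (2020); arXiv:1902.04025.

\bibitem[LT97]{LT97} E. H. Lieb and L. E. Thomas, Exact ground state energy of the strong-coupling polaron, \emph{Comm. Math. Phys.} 183 (1997), 511--519; erratum, 188 (1997), 499--500.

\bibitem[Li84]{Li84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

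\bibitem[MV18]{MV18} C. Mukherjee and S. R. S. Varadhan, Strong coupling limit of the Polaron measure and the Pekar process, arXiv:1806.06865 (2018).

\bibitem[MV20a]{MV20a} C. Mukherjee and S. R. S. Varadhan, Identification of the Polaron measure I: Fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} 73 (2020), 350--383, and its Corrigendum and Addendum.

\bibitem[MV20b]{MV20b} C. Mukherjee and S. R. S. Varadhan, Identification of the Polaron measure in strong coupling and the Pekar variational formula, \emph{Ann. Probab.} 48 (2020), 2119--2144.

\bibitem[RS75]{RS75} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem[Sp87]{Sp87} H. Spohn, Effective mass of the polaron: A functional integral approach, \emph{Ann. Phys.} 175 (1987), 278--318.

\end{thebibliography}
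\end{document}
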